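\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\title{Counting meromorphic functions with prescribed orders\\
of zeroes and poles on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\cO{{\cal O}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\Res{\mathop{\rm Res}\nolimits}
\def\Pic{{\rm Pic}}
\def\Aut{{\rm Aut}}
\def\eps{\varepsilon}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\begin{document}

\maketitle

\begin{abstract}
We count the meromorphic functions on a general curve of genus~$g$
whose zeroes and poles have given orders but free positions, and which
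equal~$1$ at given general points. The answer is an explicit formula,
valid for every genus and all orders. It contains the degree of the
double ramification locus over the moduli space of curves. The count
is the degree of an Abel map to a generalized Jacobian, less the number
of preimages that degenerate over the origin. We describe all these
degenerations and count them by intersection theory on bundles of
principal parts.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

This paper is about counting maps from a fixed complex curve to the
projective line when the ramification points are allowed to move.
We solve the following case of the problem, in which two whole fibers
of the map have arbitrary ramification.

{\it Let $C$ be a general curve of genus $g$ with $n\ge1$ general
points $y_1,\dots,y_n$, and let $a=(a_1,\dots,a_\ell)$ be nonzero
integers with sum zero. Count the tuples $(x_1,\dots,x_\ell)$ of
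distinct points of $C$ for which there is a meromorphic function $f$ with}
$$
{\rm div}\,f=a_1x_1+\dots+a_\ell x_\ell,\qquad f(y_1)=\dots=f(y_n)=1.
$$

There are as many conditions as unknowns when
$$
\ell=g+n-1,
$$
which we assume throughout, together with $\ell\ge2$. We call the
tuples in question {\em solutions} and denote their number by $N_g(a)$.
For $n=1$ the condition at $y_1$ only normalizes~$f$. Then $N_g(a)$ is
the degree over $\cM_g$ of the double ramification locus
$\{\sum a_ix_i\sim0\}\subset\cM_{g,g}$.

The corresponding question about a single divisor in a given linear
series is answered by the classical formula of de Jonqui\`eres
\cite[Ch.~VIII]{ACGH}. For two divisors the closest earlier results
are the following.
\begin{itemize}
\item The intersection number of the equation $\sum a_ix_i\sim0$ in
$g$ unknown points is $g!\,a_1^2\cdots a_g^2$; see \cite{BSSZ} for its
role in the theory of double ramification cycles. It includes
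contributions of the loci where zeroes and poles cancel, so it is not
the number of functions.
\item C.~Lian~\cite{Lian}, and G.~Farkas, R.~Moschetti, J.~C.~Naranjo,
and G.~P.~Pirola~\cite{FMNP}, counted pencils with moving ramification
points that are not required to share a fiber.
\item The Tevelev degrees of \cite{CPS,CL,FL} count maps for which
several points do share a fiber, but these points have fixed positions.
\item In genus zero, Clebsch found that a general binary sextic is the
sum of a cube and a square in $40$ ways (see~\cite{Elkies}). Zariski
and R.~Vakil~\cite{Vakil} found that such sums of degree~$12$ form a
hypersurface of degree~$3762$.
\end{itemize}

To state the answer, call a nonempty set $B\subset\{1,\dots,\ell\}$
{\em balanced} if $\sum_{i\in B}a_i=0$. Call a set partition balanced
if all its blocks are. For a balanced set $B$ put
$$
m_B=|B|-1,\qquad d_B=\frac12\sum_{i\in B}|a_i|,\qquad e_B=d_B-m_B,
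$$
\begin{equation}\label{Eq:w}
w_B=\sum_{\sigma}(-m_B)^{|\sigma|-1}\prod_{b\in\sigma}(|b|-1)!\,.
\end{equation}
Here $\sigma$ runs over the balanced partitions of $B$, including the
partition with one block, and $|\sigma|$ is the number of blocks.
We write $(k)_r=k(k-1)\cdots(k-r+1)$, and $d=\frac12\sum|a_i|$ for the
degree of~$f$.

We begin with the case $n=1$.

\begin{theorem}\label{Thm:DR}
For $\ell=g$ we have
$$
N_g(a)=g!\prod_{i=1}^g a_i^2-\sum_\pi (g)_{|\pi|}\prod_{B\in\pi}w_B\,m_B^2,
$$
where $\pi$ runs over the balanced partitions of $\{1,\dots,g\}$.
In particular, if no proper subset is balanced, then
$N_g(a)=g!\,\bigl(a_1^2\cdots a_g^2-(g-1)^2\bigr)$.
\end{theorem}

For general $n$ the first term is replaced by
\begin{equation}\label{Eq:T}
T_g(a)=g!\sum_{|G|=g}k_G^+!\;k_G^-!\,\prod_{i\in G}a_i^2\prod_{i\notin G}|a_i|.
\end{equation}
The sum is over subsets $G\subset\{1,\dots,\ell\}$, and $k_G^+$, $k_G^-$
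are the numbers of positive and of negative $a_i$ with $i\notin G$.

\begin{theorem}\label{Thm:main}
For all $g\ge0$, $n\ge1$, and all $a$ of length $\ell=g+n-1$,
$$
N_g(a)=T_g(a)-\sum_\pi\prod_{B\in\pi}w_B
\sum_{\substack{\pi=\pi_1\sqcup\pi_2\sqcup\pi_3\\ r_1+r_2<n}}
(n)_{r_1}\,r_2!\,(g)_{r_3}
\prod_{B\in\pi_1}e_B\prod_{B\in\pi_2}m_B\prod_{B\in\pi_3}m_B^2 .
$$
Here $\pi$ runs over the balanced partitions of $\{1,\dots,\ell\}$.
The inner sum is over the ways of distributing its blocks among three
possibly empty groups, and $r_j=|\pi_j|$.
\end{theorem}

For $n=1$ the condition $r_1+r_2<n$ forces $\pi=\pi_3$, which gives
Theorem~\ref{Thm:DR}. We have not found either formula in the literature.
In genus zero the count has a meaning in the geometry of binary forms,
explained in Section~\ref{Sec:examples}.

\subsection{The basis of the approach}

Let $Y=\{y_1,\dots,y_n\}$, and let $J$ be the generalized Jacobian of
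$(C,Y)$. It has dimension~$\ell$. The solutions are the points with
distinct coordinates in the fiber over~$0$ of the Abel map
$$
\alpha:(C\setminus Y)^\ell\to J,\qquad x\mapsto\Bigl[\sum a_ix_i\Bigr].
$$
The degree of $\alpha$ is an intersection number, namely $T_g(a)$.
We let a point of $J$ approach the origin in a general direction~$t$
and follow its $T_g(a)$ preimages.

Some of them tend to solutions. For each of the others, the points
$x_i$ gather into clusters indexed by a balanced partition. Seen from
afar, a cluster $B$ is a principal part of order $m_B$, and these
principal parts together represent the vector~$t$. Seen from nearby,
it is a rational function whose zeroes and poles have orders $a_i$,
$i\in B$, and which has at most one other critical point.
The second picture is counted by~$w_B$. The first is counted by the
degree of a $\C^*$-equivariant map on a bundle of principal parts.
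We compute this degree using the tautological class of the
projectivized bundle, a technique applied to Hurwitz numbers
in \cite{ELSV,LZ}.

\subsection{Plan of the paper}

Section~\ref{Sec:def} introduces the Abel map and collects what we need
about general curves and power sums. In Section~\ref{Sec:deg} we compute
the two degrees just mentioned. Section~\ref{Sec:origin} describes the
degenerations and proves Theorem~\ref{Thm:main}.
Section~\ref{Sec:examples} treats binary forms and compares the formula
with classical numbers.

\section{Main definitions}\label{Sec:def}

\subsection{The Abel map}

The generalized Jacobian $J$ parametrizes line bundles of degree zero
on $C$ with a trivialization over~$Y$. It is an extension of $\Pic^0(C)$
by the torus $(\C^*)^Y/\C^*$. A divisor of degree zero disjoint from $Y$
defines a point of~$J$. This point is~$0$ exactly when the divisor is that
of a function equal to $1$ on~$Y$. Analytically (see \cite[Ch.~V]{Serre}),
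$$
J=V/H_1(C\setminus Y,\Z),\qquad V=H^0(C,K_C(Y))^\vee,\qquad \dim V=\ell.
$$
We denote the projection by $\exp:V\to J$. Then $\alpha(x)$ is the image
of the functional $\omega\mapsto\sum a_i\int^{x_i}\omega$, and the torus is
the image of the span of the residues $\Res_{y_k}$.

On a power $C^r$ we denote by $\eta_i$ the class of the divisor where the
$i$th coordinate is fixed. Given integers $b_1,\dots,b_r$, let $\theta$ be
the pull-back of the theta class under $z\mapsto\cO(\sum b_iz_i)$. Then
\begin{equation}\label{Eq:theta}
\int_{C^r}\frac{\theta^r}{r!}=(g)_r\,b_1^2\cdots b_r^2 .
\end{equation}
For $b_i=1$ this is Poincar\'e's formula. In general, the pull-back of a
class in $H^1$ of the Jacobian is multiplied by $b_i$ on the $i$th factor,
and a class of top degree takes two such factors from each copy of~$C$.

\subsection{Functions on a general curve}

The next two lemmas contain all that we use about the generality
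of $(C,Y)$.

\begin{lemma}\label{Lem:general}
For general $(C,Y)$ the following holds for nonconstant meromorphic
functions of degree at most $\max(d,\ell)$.

{\rm(i)} If $f$ has $s$ distinct zeroes and poles outside $Y$ and equals
$1$ at $k\ge0$ points of $Y$, then $s\ge g-1+\max(k,1)$.

{\rm(ii)} If $\varphi$ has $s$ distinct poles outside $Y$ and vanishes at
$k\ge0$ points of $Y$, then $\deg\varphi+s\ge g+\max(k,1)$.
\end{lemma}

\paragraph{Proof.}
(i) Let $k'$ points of $Y$ be zeroes or poles of $f$. By the
Riemann--Hurwitz formula, $f$ has at most $2g-2+s+k'$ critical values
other than $0$ and~$\infty$. They determine $(C,f)$ and $k+k'$ points
of $Y$ up to finitely many choices. So the triples $(C,Y,f)$ depend on
at most $2g-2+s+n-k$ parameters. If $k=0$, one parameter is spent on
multiplying $f$ by a constant, which does not change $(C,Y)$.
Comparing with $\dim\cM_{g,n}=3g-3+n$ gives the inequality.

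(ii) Let $k'$ points of $Y$ be poles. Now there are at most
$2g-2+\deg\varphi+s+k'$ finite critical values, so the triples depend on
at most $2g-2+\deg\varphi+s+n-k$ parameters. One is spent on multiplying
$\varphi$ by a constant and, if $k=0$, another on adding a constant.

In both cases only finitely many families have to be considered. \qed

\begin{lemma}\label{Lem:simple}
For general $(C,Y)$ there are finitely many solutions, and $\alpha$ is a
local isomorphism at each of them.
\end{lemma}

\paragraph{Proof.}
The subscheme $\{\alpha=0\}\subset\cM_{g,n+\ell}$ is the moduli space of
the data $(C,Y,x,f)$. The deformation space of a covering $f$ is the
product of the deformation spaces of its germs. A germ $z^e$ deforms as
$z^e+c_2z^{e-2}+\dots+c_e$. At the points $x_i$ we require all $c_j$ to
vanish. At $y_k$ we mark a root of $f-1$; moving this root to $z=0$, we
obtain the space of polynomials $z^e+b_1z^{e-1}+\dots+b_{e-1}z$.

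Thus each point of index $e$ other than the $x_i$ contributes a smooth
factor of dimension $e-1$. The moduli space is therefore smooth, as a
stack, of dimension $2g-2+\ell=3g-3+n$. By generic smoothness, its general
fiber over $\cM_{g,n}$ is finite and reduced. \qed

\subsection{Power sums}

Fix a balanced set $B$ and write $m=m_B$. For $u\in\C^B$ and $j\ge1$ put
$p_j(u)=\sum_{i\in B}a_iu_i^j$. For $q\ne0$ consider the system
\begin{equation}\label{Eq:tree}
p_1(u)=\dots=p_{m-1}(u)=0,\qquad p_m(u)=q.
\end{equation}
It is invariant under translations of~$u$. The coordinates of a solution
are distinct. Indeed, if they took at most $m$ values, then by the
Vandermonde determinant the sum of the $a_i$ at each value would vanish,
and so would~$p_m$.

\begin{proposition}[\cite{Kochetkov,ChenPrado}]\label{Prop:w}
The system~\eqref{Eq:tree} has exactly $w_B$ solutions up to translation.
\end{proposition}

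For $m=1$ this is clear. For $m\ge2$ the system says that the differential
$\sum a_i\,dz/(z-u_i)$ has its only zero at infinity. The cited theorem
states that the number of differentials on the sphere with a single zero
and labeled simple poles of residues $a_i$, up to isomorphism, is
$$
\sum_\sigma(-1)^{|\sigma|-1}m^{|\sigma|-2}\prod_{b\in\sigma}(|b|-1)!\,,
$$
with $\sigma$ as in~\eqref{Eq:w}. (In \cite{Kochetkov} it is phrased in
terms of weighted plane trees; see also~\cite{Sugiyama}.) Each such
differential gives $m$ solutions, by rescaling~$z$.

\begin{lemma}\label{Lem:e}
The system~\eqref{Eq:tree} has exactly $w_Be_B$ solutions with all
$u_i\ne0$ and $\prod u_i^{a_i}=1$.
\end{lemma}

\paragraph{Proof.}
Given a solution $u$, put $R(z)=\prod(z-u_i)^{a_i}$. The translate $u-z$
satisfies the extra conditions exactly when $R(z)=1$. The function $R$ has
degree $d_B$ and takes the value~$1$ at infinity with multiplicity~$m$.
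The form $dR/R$ has no finite zeroes. Hence $R-1$ has $d_B-m$ distinct
finite zeroes. \qed

\begin{lemma}\label{Lem:interp}
Let $h$ be holomorphic near $0\in\C$. For $u$ near $0\in\C^B$,
$$
\sum_{i\in B}a_ih(u_i)=\sum_{j=1}^m h_j(u)\,p_j(u),
$$
where $h_j(u)$ is holomorphic in $u$, linear in $h$, and $h_j(0)$ is the
$j$th Taylor coefficient of~$h$.
\end{lemma}

\paragraph{Proof.}
Let $\sum_{j=0}^mh_j(u)z^j$ be the remainder of $h(z)$ on division by
$\prod(z-u_i)$. It agrees with $h$ at the points $u_i$. Its constant term
drops out of the sum because $B$ is balanced. \qed

\begin{lemma}\label{Lem:split}
Let a sequence $u\in\C^B$ converge to a point $u^*$ whose coordinates are
not all equal. Suppose that $p_m(u)\ne0$ and $p_j(u)/p_m(u)\to0$ for
$1\le j<m$. Then $p_m(u^*)\ne0$.
\end{lemma}

\paragraph{Proof.}
Otherwise $p_1(u^*)=\dots=p_m(u^*)=0$. By the Vandermonde determinant,
equal coordinates of $u^*$ then divide $B$ into $r\ge2$ balanced sets~$b$.
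Apply Lemma~\ref{Lem:interp} to each $b$, with power sums $p_{b,j}$
centered at the corresponding point. We get
\begin{equation}\label{Eq:split}
\sum_{i\in B}a_ih(u_i)=\sum_b\sum_{j=1}^{|b|-1}h_{b,j}(u)\,p_{b,j}.
\end{equation}
At $u=u^*$ the functionals $h\mapsto h_{b,j}$ are $m+1-r\le m-1$ Hermite
interpolation conditions on the derivative~$h'$. So they are linearly
independent on polynomials $h$ of degree at most $m-1$. It follows that
all $p_{b,j}$ are $O\bigl(\max_{1\le j<m}|p_j(u)|\bigr)$. Taking $h=z^m$
in~\eqref{Eq:split} gives the same bound for $p_m(u)$, contrary to the
hypothesis. \qed

\section{The degrees of two maps}\label{Sec:deg}

\subsection{The degree of the Abel map}

\begin{proposition}\label{Prop:alpha}
A general point of $J$ has $T_g(a)$ preimages under $\alpha$.
\end{proposition}

\paragraph{Proof.}
Let the point be a line bundle $L$ with a trivialization $\tau$ over~$Y$.
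Write $D^+=\sum_{a_i>0}a_ix_i$ and $D^-=\sum_{a_i<0}|a_i|x_i$, and put
$$
X=\{x\in C^\ell:\ \cO(D^+-D^-)\cong L\}.
$$
Since $L$ is general, $X$ is smooth of dimension $n-1$. It meets every
stratum defined by coincidences among the $x_i$ and $y_k$ in the expected
dimension, or not at all.

The lines $\cO(D^\pm)|_{y_k}$ form line bundles on $C^\ell$ with canonical
sections $s_k^\pm$. Their classes are
$\eta_\pm=\sum_{\pm a_i>0}|a_i|\eta_i$. On $X\times C$ the bundle
$\cO(D^+-D^-)\otimes L^{-1}$ is pulled back from a line bundle $\cN$ on $X$,
of class $\eta_+-\eta_-$. On the bundle of lines $\P(\cO\oplus\cN)$, with
fiber coordinates $(c_0:c)$, consider the $n$ equations
\begin{equation}\label{Eq:bezout}
c_0\,s_k^+=c\,\tau_k\,s_k^-,\qquad k=1,\dots,n.
\end{equation}
Their solutions with all $x_i\notin Y$ are the preimages of $(L,\tau)$.

There are no other solutions. If $c_0=0$ or $c=0$, then $Y$ is contained in
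$D^-$ or in $D^+$. This is $n$ conditions on~$X$, which is impossible.
So each $y_k$ lies either in both divisors or in neither. If $j$ of the
$y_k$ lie in both, we are on a stratum of $\P(\cO\oplus\cN)$ of dimension
at most $n-2j$. The other $n-j$ equations say that a map from this stratum
to $(\C^*)^{n-j}$ takes a value determined by~$\tau$, hence a general value.
Therefore $j=0$, and the solutions are reduced.

Each equation in~\eqref{Eq:bezout} has class $\zeta=\eta_++c_1(\cO(1))$.
Since $c_0$ and $c$ have no common zeroes,
$(\zeta-\eta_+)(\zeta-\eta_-)=0$. The number of solutions is thus
$$
\int\zeta^n=\int_X\sum_{i+j=n-1}\eta_+^i\eta_-^j .
$$
For $|G|=g$, the coefficient of $\prod_{i\notin G}\eta_i$ in the last
integrand is $k_G^+!\,k_G^-!\prod_{i\notin G}|a_i|$. The class of $X$ is
$\theta^g/g!$, so by~\eqref{Eq:theta} the integral of this monomial over
$X$ is $g!\prod_{i\in G}a_i^2$. This gives~\eqref{Eq:T}. \qed

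\subsection{The degree of the residue map}

\begin{definition}\label{Def:placement}
A {\em placement} is a balanced partition $\pi$ of $\{1,\dots,\ell\}$
together with a subset $\pi_1\subset\pi$ and an injection $B\mapsto z_B$
of $\pi_1$ into~$Y$. The blocks outside $\pi_1$ are called {\em free}.
The placement is {\em proper} if $|\pi_1|<n$.
\end{definition}

To a placement we assign the variety $W$ of the following data. For each
free block we choose a point $z_B\in C\setminus Y$, all these points being
distinct, and a principal part $\varphi_B$ at $z_B$ of order at most~$m_B$.
For $B\in\pi_1$ we choose a principal part $\varphi_B$ at $z_B$ of order at
most $m_B$, {\em together with a constant term}. Each block contributes
$|B|$ parameters, so $\dim W=\ell$. The {\em residue map} is
$$
\beta:W\to V,\qquad
\beta(z,\varphi)(\omega)=\sum_{B\in\pi}\Res_{z_B}(\varphi_B\,\omega).
$$
Under Serre duality $V=H^1(C,\cO(-Y))$, and $\beta(z,\varphi)$ is the
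obstruction to the Mittag-Leffler problem. It vanishes exactly when there
is a function with the given expansions at the $z_B$, holomorphic elsewhere,
and vanishing at the remaining points of~$Y$.

For a proper placement, let $Y'$ be the set of these remaining points,
and put
$$
n'=|Y'|=n-|\pi_1|\ge1,\qquad F=\sum_{B\in\pi_1}m_Bz_B,\qquad
D=\sum_{B\notin\pi_1}m_Bz_B.
$$
Let $r$ be the number of free blocks. Note that
\begin{equation}\label{Eq:count}
\deg(D+F)+r=\ell-|\pi_1|=g-1+n'.
\end{equation}
In the next lemma the points of the free blocks are arbitrary: they may
coincide or lie in~$Y$.

\begin{lemma}\label{Lem:const}
The space $H^0(\cO(D+F-Y'))$ contains only constant functions. If
$D\ge Y'$, the same is true of $H^0(\cO(D+F))$.
\end{lemma}

\paragraph{Proof.}
Suppose that $k$ points of $Y'$ lie outside the support of~$D$. Then at
least $n'-k$ free blocks sit at points of~$Y$. A function $\varphi$ in
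either space vanishes at these $k$ points and has $s\le r-(n'-k)$ poles
outside~$Y$. By~\eqref{Eq:count}, $\deg\varphi+s\le g-1+k$.
By Lemma~\ref{Lem:general}(ii), $\varphi$ is constant. \qed

\begin{proposition}\label{Prop:beta}
For a proper placement,
$$
\deg\beta=\sum_{\substack{\pi\setminus\pi_1=\pi_2\sqcup\pi_3\\ r_2<n'}}
r_2!\,(g)_{r_3}\prod_{B\in\pi_2}m_B\prod_{B\in\pi_3}m_B^2 .
$$
\end{proposition}

\paragraph{Proof.}
By Lemma~\ref{Lem:const}, and since $Y'$ is nonempty, $H^0(\cO(F-Y'))=0$.
So the data of the blocks of $\pi_1$ map injectively to~$V$, with cokernel
$V'=H^1(\cO(F-Y'))$ of dimension $\deg D+r$. If $r=0$, then $\beta$ is an
isomorphism, in agreement with the formula. Assume that $r\ge1$.

Let $E$ be the vector bundle on $C^r$ with fiber
$H^0(\cO(D+F-Y')|_D)$. The exact sequence
\begin{equation}\label{Eq:seq}
0\to H^0(\cO(D+F-Y'))\to E_z\to V'
\end{equation}
defines a fiberwise linear map $E\to V'$. Its degree is $\deg\beta$, and it
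equals the degree of the rational map $\P E\dashrightarrow\P V'$ between
spaces of lines. Both spaces have dimension $\deg D+r-1$.

Let $Z\subset\P E$ be the base scheme of this map, and let $Z_0\subset C^r$
be the scheme $\{D\ge Y'\}$. Put $\eta=\sum m_B\eta_B$. The scheme $Z_0$ is a
complete intersection of $n'$ divisors of class~$\eta$; it is empty if
$r<n'$. By Lemma~\ref{Lem:const}, the kernel in~\eqref{Eq:seq} is nonzero
exactly over $Z_0$, where it is spanned by the constant function~$1$.

This also describes $Z$ as a scheme. Indeed, \eqref{Eq:seq} is exact over
any base. Over a local Artinian base centered at a point of $Z_0$, every
section of $\cO(D+F)$ is a multiple of~$1$, because $h^0(\cO(D+F))=1$ at the
closed point. Such a section, if nonzero at the closed point, vanishes
on $Y'$ exactly when $D\ge Y'$.

Thus $Z$ is a section of $\P E$ over $Z_0$, and $\cO(1)$ is trivial on it.
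Its normal bundle has total Chern class $(1+\eta)^{n'}c(E)$. The degree of a
rational map from a $k$-dimensional variety to $\P^k$, given by sections of
a line bundle of class $\xi$, is $\int\xi^k-\int(1+\xi)^k\cap s(Z)$, where
$s(Z)$ is the Segre class of the base scheme \cite[Prop.~4.4]{Fulton}. Hence
\begin{equation}\label{Eq:segre}
\deg\beta=\int_{C^r}c(E)^{-1}
-\int_{C^r}\frac{\eta^{n'}}{(1+\eta)^{n'}}\,c(E)^{-1}.
\end{equation}

The bundle $E$ is dual to the bundle with fiber $H^0(\Lambda|_D)$, where
$\Lambda=K_C(Y'-F)$. By \cite[Ch.~VIII, \S2]{ACGH}, the latter has total
Chern class
$$
(1-\eta)^{\deg D-\deg\Lambda+g-1}\exp\frac{\theta}{1-\eta},
$$
where $\theta$ is pulled back under $z\mapsto\cO(D)$. By~\eqref{Eq:count}
the exponent is~$-r$. Therefore
$$
c(E)^{-1}=\sum_{j\ge0}\frac{\theta^j}{j!}\,(1+\eta)^{r-j}.
$$
The first integral in~\eqref{Eq:segre} is the sum of
$\int\eta^{r_2}\theta^{r_3}/r_3!$ over all $r_2+r_3=r$. The second is the
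part of this sum with $r_2\ge n'$. Finally, $\eta^{r_2}$ is $r_2!$ times the
sum of $\prod_{B\in\pi_2}m_B\eta_B$ over the sets $\pi_2$ of $r_2$ free
blocks. Applying~\eqref{Eq:theta} to the remaining factors of $C^r$
gives the formula. \qed

\section{The Abel map near the origin}\label{Sec:origin}

\subsection{The limits of the preimages}

We choose a vector $t\in V$ with three properties.
\begin{itemize}
\item[(a)] For small $\eps\ne0$ the point $\exp(\eps t)$ has exactly
$T_g(a)$ preimages under~$\alpha$.
\item[(b)] For each proper placement, $\beta^{-1}(t)$ consists of
$\deg\beta$ points. At each of them $\beta$ is a local isomorphism and every
$\varphi_B$ has order exactly~$m_B$.
\item[(c)] For each placement that is not proper, no point of $\beta(W)$
agrees with $t$ on $H^0(K_C)$.
\end{itemize}
A general $t$ will do. For (a), the vectors of $V$ whose image in $J$ has a
different number of preimages lie in a proper analytic subset, and it is
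enough to take $t$ outside its tangent cone at~$0$. Property (b) follows
from $\dim W=\dim V$. For (c), the $n$ constant terms do not affect
holomorphic forms. So the restrictions of the points of $\beta(W)$ to
$H^0(K_C)$ form a set of dimension at most $\ell-n=g-1$.

Consider a sequence $\eps\to0$, $\eps\ne0$, and points $x$ with
$\alpha(x)=\exp(\eps t)$ converging to a point $x^*\in C^\ell$. Let $\pi$ be
the partition of $\{1,\dots,\ell\}$ given by the equal coordinates of~$x^*$,
and let $z_B$ be the point corresponding to a block~$B$. Let $\pi_1$ be the
set of blocks with $z_B\in Y$.

\begin{lemma}\label{Lem:1}
Either $x^*$ is a solution, or $\pi$ is balanced.
\end{lemma}

In the second case $x^*$ determines a placement. Choose a local coordinate
$u$ centered at each $z_B$, and put $u_i=u(x_i)$ and
$p_{B,j}=\sum_{i\in B}a_iu_i^j$ for $j\ge1$. For $B\in\pi_1$ let $p_{B,0}$ be
the principal logarithm of $\prod_{i\in B}u_i^{a_i}$. Define
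\begin{equation}\label{Eq:phi}
\varphi_B(x)=\frac1\eps\Bigl(p_{B,0}+\sum_{j=1}^{m_B}\frac{p_{B,j}}{j\,u^j}\Bigr),
\end{equation}
omitting the term $p_{B,0}$ for free blocks.

\begin{lemma}\label{Lem:2}
If $\pi$ is balanced, the placement is proper. Along a subsequence the
data $(z_B,\varphi_B(x))$ converge to a point of $\beta^{-1}(t)$.
\end{lemma}

When these data converge, we say that the sequence $x$ {\em tends to} the
resulting point of $\beta^{-1}(t)$.

\begin{lemma}\label{Lem:3}
Fix a proper placement and a point of $\beta^{-1}(t)$. For each small
$\eps\ne0$ there are
$$
\prod_{B\in\pi}w_B\prod_{B\in\pi_1}e_B
$$
distinct preimages of $\exp(\eps t)$, which tend to this point as
$\eps\to0$. Any sequence of preimages tending to this point is eventually
among them.
\end{lemma}

We first deduce the theorem and then return to the lemmas.

\paragraph{Proof of Theorem~\ref{Thm:main}.}
By Lemma~\ref{Lem:simple}, each of the $N_g(a)$ solutions has exactly one
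preimage of $\exp(\eps t)$ near it. Lemma~\ref{Lem:3} supplies further
preimages. For small $\eps$, preimages with different limits are distinct.
There are no other preimages for small~$\eps$: a sequence of them would have
a convergent subsequence in $C^\ell$, contradicting the three lemmas.
By property~(a),
$$
T_g(a)=N_g(a)+\sum_{\rm proper\ placements}
\deg\beta\cdot\prod_{B\in\pi}w_B\prod_{B\in\pi_1}e_B .
$$
Given $\pi$ and $\pi_1$ with $r_1<n$, there are $(n)_{r_1}$ placements.
We substitute $\deg\beta$ from Proposition~\ref{Prop:beta}. The condition
$r_2<n'$ there is $r_1+r_2<n$, so we obtain the stated formula. \qed

\subsection{Proofs of the three lemmas}

\paragraph{Proof of Lemma~\ref{Lem:1}.}
Let $Y'$ be the set of points of $Y$ different from all the~$z_B$. The Abel
map to the generalized Jacobian of $(C,Y')$ is continuous at $x^*$, so it
vanishes there. (If $Y'$ is empty we use the ordinary Jacobian.) Thus
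$\sum a_ix_i^*$ is the divisor of a function $f$ equal to~$1$ on~$Y'$.

Suppose that $\pi$ is not balanced. Then $f$ is nonconstant. By
Lemma~\ref{Lem:general}(i), there are at least $g-1+\max(|Y'|,1)$ blocks
outside~$Y$. There are $n-|Y'|$ blocks in $Y$, and at most $\ell=g+n-1$
blocks in all. It follows that $Y'$ is nonempty and that every block
has one element.

It remains to show that $Y'=Y$. Suppose that $x_i^*=y\in Y$, and take
$y'\in Y'$. Let $\omega$ be the differential with simple poles of residues
$1$ and $-1$ at $y$ and $y'$ and with purely imaginary periods. Then
${\rm Re}\sum_j a_j\int^{x_j}\omega$ is a continuous function of
$\alpha(x)\in J$, so it tends to~$0$. But its $i$th term is unbounded and
the other terms are bounded. This contradiction shows that $x^*$ is a
solution. \qed

\paragraph{Proof of Lemma~\ref{Lem:2}.}
Near $z_B$, write a form $\omega\in H^0(K_C(Y))$ as $\rho\,du/u+dh$ with $h$
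holomorphic; here $\rho=0$ for a free block. Since $B$ is balanced, its
contribution to $\alpha(x)$ is represented by the functional
\begin{equation}\label{Eq:lambda}
\lambda_B(\omega)=\rho\,p_{B,0}+\sum_{i\in B}a_ih(u_i).
\end{equation}
The second term tends to~$0$. By Lemma~\ref{Lem:interp},
$\lambda_B=\sum_{j\le m_B}p_{B,j}\,c_{B,j}(x)$. Here $c_{B,0}=\Res_{z_B}$,
and for $j\ge1$ the vector $c_{B,j}(x)\in V$ tends to the functional
$\omega\mapsto\frac1j\Res_{z_B}(u^{-j}\omega)$.

Suppose first that the placement is proper. The torus $(\C^*)^{\pi_1}$ is
then a closed subgroup of~$J$. The point with coordinates
$\prod_{i\in B}u_i^{a_i}$ tends to the identity in $J$, hence in this torus.
So $p_{B,0}\to0$, and the equation $\alpha(x)=\exp(\eps t)$ eventually
takes the form
\begin{equation}\label{Eq:linear}
\sum_{B}\sum_{j\le m_B}p_{B,j}\,c_{B,j}(x)=\eps t .
\end{equation}
Assume that the ratios $p_{B,j}/\eps$, $j\le m_B$, are unbounded. Divide
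\eqref{Eq:linear} by the largest $|p_{B,j}|$ and pass to a limit along a
subsequence. We obtain nonzero data $\varphi$ with $\beta(z,\varphi)=0$.
They come from a nonzero element of $H^0(\cO(D+F-Y'))$. By
Lemma~\ref{Lem:const} it is constant, yet it vanishes on $Y'$, because $D$ is
disjoint from~$Y$. This is a contradiction. So the ratios are bounded, and
\eqref{Eq:linear} shows that every limit of the data~\eqref{Eq:phi} lies
in $\beta^{-1}(t)$.

Now suppose that $|\pi_1|=n$. Projecting to the ordinary Jacobian, we see
that \eqref{Eq:linear} holds on holomorphic forms, where the terms with
$j=0$ vanish. If the ratios $p_{B,j}/\eps$, $1\le j\le m_B$, were unbounded,
the same argument would give a nonconstant function $\varphi$ with $s$ poles
outside $Y$ and $\deg\varphi+s\le\ell-n=g-1$. Lemma~\ref{Lem:general}(ii)
excludes this. If they were bounded, their limit would contradict
property~(c). So this case does not occur. \qed

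\paragraph{Proof of Lemma~\ref{Lem:3}.}
We change the variables in each cluster. In what follows $m=m_B$, and the
index $B$ is omitted where possible. For each $\eps$ choose a root
$\delta=\delta_B$ of $\delta^m=\eps$. Choose also an index $i_0\in B$. Put
$b=u_{i_0}$ for a free block and $b=0$ for a block of~$\pi_1$, and write
$$
u_i=b+\delta v_i,\qquad
q_j=\frac1\eps\sum_{i\in B}a_i(u_i-b)^j\quad(1\le j\le m).
$$
For a free block $v_{i_0}=0$. For a block of $\pi_1$ we also put
$q_0=p_{B,0}/\eps$ and $p_0(v)=\log\prod v_i^{a_i}$.

The numbers $b$ of the free blocks and the numbers $q_j$ are local
coordinates on~$W$, with $\varphi_B=q_0+\sum_j q_j(u-b)^{-j}/j$. Recentering
power sums at a point tending to $0$ is a triangular linear change tending
to the identity. So $x$ tends to the given point of $\beta^{-1}(t)$ exactly
when all $u_i\to0$ and the $q_j$ tend to the coordinates $q_j^*$ of that
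point. By property~(b), $q_m^*\ne0$.

In the new variables, the definition of the $q_j$ and the equation
$\sum\lambda_B=\eps t$ read
\begin{gather}
p_j(v)=\delta^{m-j}q_j\qquad\text{for each block and each $j\le m$},
\label{Eq:first}\\
\beta(b,q)+\sum_B\sum_{j>m}\delta^{j-m}p_j(v)\,\gamma_j(b)=t .
\label{Eq:second}
\end{gather}
Here $\gamma_j(b)$ is the functional
$\omega\mapsto\frac1j\Res_{u=b}\bigl((u-b)^{-j}\omega\bigr)$, and $j=0$ occurs
only for the blocks of~$\pi_1$. We regard the $\delta_B$ as independent small
parameters. The equations depend on them holomorphically.

Set all $\delta_B=0$. Then \eqref{Eq:second} does not involve $v$, and the
given point is a nondegenerate solution of it by property~(b).
Equations~\eqref{Eq:first} become the system~\eqref{Eq:tree} with $q=q_m^*$,
subject to $v_{i_0}=0$ for a free block and to $\prod v_i^{a_i}=1$ for a
block of~$\pi_1$. By Proposition~\ref{Prop:w} and Lemma~\ref{Lem:e}, they have
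$w_B$ and $w_Be_B$ solutions respectively. In both cases the Jacobian
determinant with respect to $v$ is a nonzero multiple of a Vandermonde
determinant in distinct numbers.

By the implicit function theorem, each of these
$\prod_\pi w_B\prod_{\pi_1}e_B$ solutions continues uniquely to
small~$\delta_B$. For $\eps\ne0$ the resulting points $x$ lie in
$(C\setminus Y)^\ell$. They are distinct, since $x$ determines $(b,q,v)$.
This proves the first assertion.

For the second, take any sequence of preimages tending to the given point.
We show that $v$ is bounded. Put $v'_i=v_i-v_{i_0}$. Recentering at $u_{i_0}$,
we get
\begin{equation}\label{Eq:prime}
p_j(v')=\delta^{m-j}\bigl(q_j^*+o(1)\bigr),\qquad 1\le j\le m .
\end{equation}
Suppose that $R=\max|v_i'|\to\infty$ along a subsequence on which $v'/R$
converges. The coordinates of the limit are not all equal, because one is
$0$ and another has modulus~$1$. We have $R|\delta|=\max|u_i-u_{i_0}|\to0$.
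By~\eqref{Eq:prime}, $p_m(v'/R)\to0$, and for $j<m$
$$
\frac{p_j(v'/R)}{p_m(v'/R)}=O\bigl((R|\delta|)^{m-j}\bigr)\to0 .
$$
This contradicts Lemma~\ref{Lem:split}. So $v'$ is bounded, which is all
we need for a free block.

For a block of $\pi_1$, suppose that $c=v_{i_0}\to\infty$ along a subsequence.
Since $v'$ is bounded and $c\delta=u_{i_0}\to0$, we find
from~\eqref{Eq:prime} that
$$
\eps q_0=\sum_{i\in B}a_i\log\Bigl(1+\frac{v_i'}c\Bigr)
=\sum_{j\ge1}\frac{(-1)^{j-1}p_j(v')}{j\,c^j}
=\frac{(-1)^{m-1}q_m^*+o(1)}{m\,c^m}.
$$
Multiplying by $c^m$, we see that $(c\delta)^mq_0$ has a nonzero limit. This
is impossible, because $q_0$ is bounded. So $v$ is bounded in this case too.

By~\eqref{Eq:first}, every limit $v^*$ of $v$ solves~\eqref{Eq:tree}, so its
coordinates are distinct. For a block of $\pi_1$ we also have
$\prod v_i^{a_i}\to1$. At most one coordinate of $v^*$ could vanish, and then
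this product would tend to $0$ or~$\infty$. So none vanishes, and
$\prod(v_i^*)^{a_i}=1$. Thus every limit of $(b,q,v)$ is one of the solutions
found above for $\delta_B=0$. The uniqueness in the implicit function theorem
completes the proof. \qed

\section{Binary forms and classical numbers}\label{Sec:examples}

\subsection{Joins of coincident root loci}

For a partition $\mu$ of $d$, let $X_\mu\subset\P^d$ be the closure of the set
of binary forms whose roots have multiplicities~$\mu$. Its degree was found by
Hilbert~\cite{Hilbert}. Joins of certain such loci occur as the dual varieties
of the $X_\mu$; see~\cite{LeeSturmfels}.

\begin{theorem}\label{Thm:join}
Let $\mu$ and $\nu$ be partitions of $d$ with $\ell<d$ parts in total. The join
$S$ of $X_\mu$ and $X_\nu$ has dimension $\ell+1$, and
$$
\kappa\,\deg S=\frac{N_0(\mu,-\nu)}{|\Aut(\mu)|\,|\Aut(\nu)|}.
$$
Here $\kappa$ is the number of ways to write a general form of $S$ as $P-Q$
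with $P\in X_\mu$, $Q\in X_\nu$, and $\Aut$ denotes the group permuting
equal parts.
\end{theorem}

\paragraph{Proof.}
The tangent space to the cone over $X_\mu$ at a general form $P$ consists of
the forms divisible by $P_1$, where $P_1$ is obtained from $P$ by lowering each
multiplicity by one. Define $Q_1$ in the same way. These two forms are coprime
and $\deg P_1Q_1=2d-\ell>d$. So the two tangent spaces meet only in~$0$, and
$\dim S=\ell+1=n$.

There is a smooth dense open set $U\subset S$ whose forms have simple roots and
exactly $\kappa$ decompositions, all with coprime $P,Q$ of exact
multiplicities $\mu,\nu$. Vanishing at a general point cuts the dimension of
any subvariety of~$\P^d$. So the linear space of forms vanishing on a general
$Y$ meets $S$ in finitely many points, all in~$U$. The variety of forms of $U$
with $n$ distinct marked roots is \'etale over $U$, hence smooth. By generic
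smoothness the intersection is transversal, and it has $\deg S$ points.
Their decompositions correspond to the functions $f=P/Q$ of our problem.
Each function gives $|\Aut(\mu)|\,|\Aut(\nu)|$ solutions. \qed

\subsection{Comparison with known counts}

\begin{example}
For $g=3$ and $a=(1,2,-3)$, Theorem~\ref{Thm:DR} gives $6(36-4)=192$. Indeed,
a general plane quartic has $24$ flexes. Each gives a pencil of degree $3$ with
one triple point and $8$ simple ramification points.
\end{example}

\begin{example}
Let $a=(2,1,-2,-1)$. There are two balanced partitions. For the one with a
single block, $w_B=m_B=3$ and $e_B=0$.

For $g=4$, $n=1$ we get $384-108-12=264$. This is $2\cdot12\cdot11$: the curve
has two pencils of degree~$3$, each with $12$ critical values, and we choose
an ordered pair of them.

For $g=3$, $n=2$ we get $288-90-18=180$. This is $2\cdot10\cdot9$: on a plane
quartic, two pencils of degree~$3$ have $y_1$ and $y_2$ in one fiber, and each
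has $10$ critical values.
\end{example}

\begin{example}
Let $g=0$. For $a=(3,3,-2,-2,-2)$, Theorem~\ref{Thm:main} gives
$$
\frac{N_0(a)}{2!\,3!}=72-2\,(6\cdot2+4)=40,
$$
which is Clebsch's number. If $a$ has four entries $3$ and six entries $-2$,
it gives
$$
\frac{N_0(a)}{4!\,6!}=5184-3\,(33+9)-2\,(440+176+32)=3762,
$$
which is the number of Zariski and Vakil.
\end{example}

\end{document}
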